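\documentclass[reqno,11pt]{amsart}
\usepackage{amssymb,enumerate}
\usepackage[margin=1in]{geometry}
\usepackage[colorlinks]{hyperref}
\numberwithin{equation}{section}
\newtheorem{theorem}{Theorem}[section]
\newtheorem{maintheorem}[theorem]{Main Theorem}
\newtheorem{proposition}[theorem]{Proposition}
\newtheorem{corollary}[theorem]{Corollary}
\newtheorem{lemma}[theorem]{Lemma}
\theoremstyle{definition}
\newtheorem{definition}[theorem]{Definition}
\newtheorem{remark}[theorem]{Remark}
\newtheorem{question}[theorem]{Question}
\newcommand{\kk}{\Bbbk}
\newcommand{\ZZ}{\mathbb Z}
\newcommand{\g}{\mathfrak g}
\newcommand{\DD}{\mathcal D}
\newcommand{\ser}[1]{(\!(#1)\!)}
\DeclareMathOperator{\soc}{soc}
\DeclareMathOperator{\id}{id}

\begin{document}
\title{Skew fields for quantum groups}
\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{abstract}
We prove that the quantized enveloping algebra $U_q(\g)$ of every symmetrizable
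Kac--Moody algebra is contained in a skew field, over any ground field and for
any $q$ that is not a root of unity. This is the quantum counterpart of Cohn's
theorem on enveloping algebras. The same holds for all crossed products of skew
fields with $U_q(\g)$, for Drinfeld and Heisenberg doubles of diagonal Nichols
algebras without nilpotent generators, and for doubles of Hall algebras of
acyclic quivers.
\end{abstract}

\maketitle
\tableofcontents

\section{Introduction and main results}

This paper answers the question whether a quantized enveloping algebra
$U_q(\g)$ can be embedded in a skew field. For $\g=\mathfrak{sl}_2$ one can
write an embedding down. The Casimir element $C$ allows us to solve for $F$,
\[
F=\Big(C-\frac{qK+q^{-1}K^{-1}}{(q-q^{-1})^2}\Big)E^{-1},
\]
so $U_q(\mathfrak{sl}_2)$ lies in the skew field of fractions of the quantum
torus in which $KE=q^2EK$ and $C$ is central. In finite and affine types
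$U_q(\g)$ is a domain of subexponential growth, hence an Ore domain. In
indefinite type the growth is exponential and this argument is not available.

The classical case suggests that the answer should not depend on the type. By a
theorem of Cohn \cite{C} (see also \cite{Li}), the enveloping algebra of
\emph{every} Lie algebra embeds in a skew field. We prove the corresponding
statement for quantum groups. Throughout, $\kk$ is an arbitrary field, all
algebras and skew fields are $\kk$-algebras, and an algebra is called
\emph{embeddable} if it is a subalgebra of a skew field.

\begin{maintheorem}\label{thm:Uq}
Let $\g$ be a symmetrizable Kac--Moody algebra and suppose that
$q\in\kk^\times$ is not a root of unity. Then $U_q(\g)$ is embeddable. More
generally, every crossed product of a skew field with $U_q(\g)$ is embeddable.
\end{maintheorem}

Crossed products, recalled in \S\ref{subs:crossed}, include all smash products
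with skew fields on which $U_q(\g)$ acts.

\begin{remark}
The question is a natural companion of Cohn's theorem rather than a named
conjecture. The earlier results known to us concern Ore domains; for finite and
affine types see Iohara and Malikov \cite{IM}. Cohn's method needs a filtration
whose graded ring is an Ore domain. The standard filtration of $U_q(\g)$ does
not help, because its graded ring still contains $U_q^+$. For an indeterminate
$q$ one can try to filter a suitable integral form by powers of $q-1$, but this
does not reach general values of $q$ or crossed products. Nor is it enough to
exclude zero divisors: there are group algebras that are domains and are not
embeddable \cite{MD}.
\end{remark}

Theorem~\ref{thm:Uq} is a case of a criterion for general doubles. Let $I$ be a
finite or countable set. A \emph{datum} $\DD$ consists of an abelian group
$\Gamma$, elements $K_i,L_i\in\Gamma$ and characters
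$\chi_i:\Gamma\to\kk^\times$, $i\in I$, such that
$q_{ij}:=\chi_j(K_i)=\chi_i(L_j)$. The Hopf algebra $U(\DD)$ is generated by
$\kk\Gamma$ and the $E_i,F_i$ with the relations
\begin{equation}\label{eq:UD}
gE_i=\chi_i(g)E_ig,\qquad gF_i=\chi_i(g)^{-1}F_ig,\qquad
[E_i,F_j]=\delta_{ij}(K_i-L_i^{-1})
\end{equation}
for $g\in\Gamma$, together with the relations of the two Nichols algebras (see
\S\ref{subs:doubles}). Up to rescaling the $F_i$, the algebra $U_q(\g)$ is the
case where $\Gamma$ is a lattice, $L_i=K_i$ and $q_{ij}=q^{d_ia_{ij}}$, with
$(d_ia_{ij})$ the symmetrized Cartan matrix. This is the definition of
\cite[\S3.1]{Lu}, read over $\kk$. Other data give multiparameter quantum groups
and quantized Borcherds algebras.

Put $[n]_p=1+p+\cdots+p^{n-1}$. We call $p\in\kk^\times$ \emph{admissible} if
$[n]_p\ne0$ for all $n\ge1$. This means that either $p$ is not a root of unity,
or $p=1$ and $\kk$ has characteristic zero.

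\begin{theorem}\label{thm:double}
For every datum $\DD$ the following conditions are equivalent.
\begin{enumerate}[{\rm(i)}]
\item $\Gamma$ is torsion-free and all the $q_{ii}$ are admissible.
\item $U(\DD)$ is a domain.
\item $U(\DD)$ is embeddable.
\item Every crossed product of a skew field with $U(\DD)$ is embeddable.
\end{enumerate}
\end{theorem}

Both theorems are proved in \S\ref{subs:crossed}. The plan is to place the
Drinfeld double inside a tensor product of two Heisenberg doubles. The latter
carry many locally nilpotent skew derivations, and we show that such
derivations force embeddability.

\begin{definition}\label{def:system}
A \emph{nilpotent system} on an algebra $R$ consists of commuting automorphisms
$\sigma_i$ and linear maps $\partial_i:R\to R$, indexed by a finite or countable
set $I$, with the following properties.
\begin{enumerate}[(D1)]
\item $\partial_i(rs)=\partial_i(r)\sigma_i(s)+r\partial_i(s)$ for all $r,s\in R$.
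\item $\partial_i\sigma_j=p_{ij}\sigma_j\partial_i$ for some $p_{ij}\in\kk^\times$.
\item All the $p_{ii}$ are admissible.
\item $R=\bigcup_{n\ge0}R_n$, where $R_n$ is the common kernel of all products
of $n+1$ of the $\partial_i$.
\end{enumerate}
We set $R_n=0$ for $n<0$ and call $R_0$ the algebra of \emph{constants}.
\end{definition}

No relations among the $\partial_i$ are assumed.

\begin{maintheorem}\label{thm:der}
Suppose that $R$ has a nilpotent system whose constants form a skew field. Then
$R$ embeds in a skew field with a discrete valuation $\nu$ such that
$\nu(r)=-n$ for all $r\in R_n\setminus R_{n-1}$.
\end{maintheorem}

The proof occupies Section~\ref{sec:der} and uses no Ore condition. Cohn's
theorem for Lie algebras of countable dimension in characteristic zero is a
consequence (\S\ref{subs:Lie}).

\begin{remark}
The skew field is built from the $q$-exponentials of the $\partial_i$. For
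$R=U_q^+$, composites of such exponentials followed by the counit are Feigin's
homomorphisms to skew polynomial rings, studied in \cite{IM,J2,B}. An algebra
such as the Weyl algebra has no counit. We therefore keep the factor $R$, pass
to a completed Rees ring, and repeat the substitution infinitely often.
\end{remark}

To apply Theorem~\ref{thm:der} we need some terminology. A graded Hopf algebra
$A=\bigoplus_{n\ge0}A_n$ will be called \emph{diagonal} if $A_0=\kk G$ is a group
algebra, $A$ is coradically graded, and $A_1$ has a basis
$\{gv_i:g\in G,\ i\in I\}$, with $I$ finite or countable, such that
\begin{equation}\label{eq:diag}
\Delta(v_i)=v_i\otimes1+g_i\otimes v_i,\qquad gv_i=\chi_i(g)v_ig
\end{equation}
for some $g_i\in G$ and characters $\chi_i$ of $G$. It need not be generated by
$A_0$ and $A_1$. We call $A$ \emph{admissible} if, in addition, all the
$\chi_i(g_i)$ are admissible and $G$ has a total order invariant under left and
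right multiplication. Every torsion-free abelian group has such an order.

A cocycle deformation $H$ of $A$ has the same coalgebra as $A$
(\S\ref{subs:cocycles}). If $R$ is a right $H$-comodule algebra with coaction
$\rho$, then its socle $\soc R=\rho^{-1}(R\otimes\kk G)$ is a $G$-graded
subalgebra. A nonzero graded algebra is a \emph{graded skew field} if all its
nonzero homogeneous elements are invertible.

\begin{theorem}\label{thm:comod}
Let $H$ be a cocycle deformation of an admissible diagonal Hopf algebra. Then
every right $H$-comodule algebra whose socle is a graded skew field is
embeddable.
\end{theorem}

This is proved in \S\ref{subs:twist}. For $H=\kk G$ it reduces to the
Malcev--Neumann theorem, which is an ingredient of the proof.
Section~\ref{sec:examples} contains the following applications.

\begin{corollary}\label{cor:examples}
The following algebras are embeddable.
\begin{enumerate}[{\rm(a)}]
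\item The Heisenberg double of a datum satisfying
Theorem~\ref{thm:double}{\rm(i)}.
\item The reduced Drinfeld double of the Hall algebra of a finite acyclic quiver
over a finite field.
\item The complex algebra with generators $a_i,b_i$, $1\le i\le N$, and
relations $a_ib_j-q_{ij}b_ja_i=\delta_{ij}$, where $(q_{ij})$ is a Hermitian
matrix with $0<|q_{ij}|<1$.
\end{enumerate}
\end{corollary}

Our method does not cover pointed Hopf algebras in general, since they need not
be cocycle deformations of their graded versions. We leave the following open.

\begin{question}
Let $H$ be a pointed Hopf algebra whose graded Hopf algebra for the coradical
filtration is diagonal and admissible. Is $H$ embeddable?
\end{question}

\section{Nilpotent systems and the proof of Theorem~\ref{thm:der}}\label{sec:der}

In this section $R$ is an algebra with a nilpotent system.

\subsection{The filtration and divided powers}
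By definition, for $n\ge0$ we have
\begin{equation}\label{eq:recursive}
r\in R_n\iff\partial_i(r)\in R_{n-1}\text{ for all }i\in I.
\end{equation}
In view of (D3) we may set
$\partial_i^{(m)}=\partial_i^m/([1]_{p_{ii}}\cdots[m]_{p_{ii}})$. This operator
maps $R_n$ to $R_{n-m}$.

\begin{lemma}\label{lem:basic}
We have $1\in R_0$, $\sigma_i(R_n)=R_n$ and $R_mR_n\subset R_{m+n}$. Moreover,
\begin{equation}\label{eq:leibniz}
\partial_i^{(m)}(rs)=\sum_{u+w=m}\partial_i^{(u)}(r)\,
\sigma_i^u\big(\partial_i^{(w)}(s)\big),\qquad r,s\in R.
\end{equation}
\end{lemma}

\begin{proof}
Condition (D1) gives $\partial_i(1)=0$, and (D2) gives $\sigma_i(R_n)=R_n$. By
(D1), $\partial_i(R_mR_n)\subset R_{m-1}R_n+R_mR_{n-1}$. So the third claim
follows from \eqref{eq:recursive} by induction on $m+n$.

Let $\mu$ be the multiplication of $R$. Then (D1) reads
$\partial_i\mu=\mu(X+Y)$, where $X=\partial_i\otimes\sigma_i$ and
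$Y=\id\otimes\partial_i$. By (D2), $YX=p_{ii}XY$. Expanding $(X+Y)^m$ in the
monomials $X^uY^w$ by the quantum binomial theorem gives \eqref{eq:leibniz}.
\end{proof}

\subsection{Adjoining a variable}\label{subs:variable}
Fix $i\in I$. Let $R\ser{x;\sigma_i}$ be the algebra of Laurent series
$\sum_{a\ge a_0}r_ax^a$ with $xr=\sigma_i(r)x$. Write $R_n\ser x$ for the
subspace of series with all coefficients in $R_n$. By Lemma~\ref{lem:basic},
\[
R\langle i\rangle=\bigcup_{n\ge0}R_n\ser x
\]
is a subalgebra. For $j\in I$ put $c_j=p_{ji}^{-1}$ and define
\begin{equation}\label{eq:extend}
\sigma_j\Big(\sum_ar_ax^a\Big)=\sum_ac_j^a\sigma_j(r_a)x^a,\qquad
\partial_j\Big(\sum_ar_ax^a\Big)=\sum_ac_j^a\partial_j(r_a)x^a.
\end{equation}

\begin{lemma}\label{lem:extend}
Formulas \eqref{eq:extend} define a nilpotent system on $R\langle i\rangle$, with
the same $p_{jk}$, and $R\langle i\rangle_n=R_n\ser x$. If $R_0$ is a skew
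field, then so is $R\langle i\rangle_0$.
\end{lemma}

\begin{proof}
The extended $\sigma_j$ are commuting automorphisms, because the original ones
commute with each other and in particular with $\sigma_i$. Conditions (D2) and
(D3) are inherited. The $\partial_j$ act on each coefficient separately, up to
nonzero scalars. Hence $R\langle i\rangle_n=R_n\ser x$, and (D4) holds.

Each coefficient of a product of Laurent series is a finite sum, so it is enough
to check (D1) on monomials. Since
$\partial_j\sigma_i^a=c_j^{-a}\sigma_i^a\partial_j$, we have
\begin{align*}
\partial_j(rx^a\cdot sx^b)
&=c_j^{a+b}\partial_j\big(r\sigma_i^a(s)\big)x^{a+b}\\
&=\Big(c_j^{a+b}\partial_j(r)\,\sigma_i^a\sigma_j(s)
+c_j^b\,r\,\sigma_i^a\partial_j(s)\Big)x^{a+b}\\
&=\partial_j(rx^a)\sigma_j(sx^b)+rx^a\,\partial_j(sx^b).
\end{align*}
Finally, $R\langle i\rangle_0=R_0\ser{x;\sigma_i}$, and skew Laurent series over
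a skew field form a skew field.
\end{proof}

\subsection{The completed Rees ring and its translations}\label{subs:rees}
Let $t$ be a central variable and consider the subalgebra
\[
\widehat R=\Big\{\sum_{n\ge0}r_nt^n\ :\ r_n\in R_n\Big\}\subset R[[t]].
\]
It contains $t$, which is neither a zero divisor nor a unit. Writing
$r=(rt^n)t^{-n}$ for $r\in R_n$, we see that $R$ is a subalgebra of
$\widehat R[t^{-1}]$.

\begin{proposition}\label{prop:translate}
For every $i\in I$ the formula
\begin{equation}\label{eq:Phi}
\Phi_i\Big(\sum_{n\ge0}r_nt^n\Big)=
\sum_{n\ge0}\Big(\sum_{m\ge0}\partial_i^{(m)}(r_{n+m})x^m\Big)t^n
\end{equation}
defines an injective algebra homomorphism
$\Phi_i:\widehat R\to\widehat{R\langle i\rangle}$ with $\Phi_i(t)=t$.
\end{proposition}

\begin{proof}
We have $\partial_i^{(m)}(r_{n+m})\in R_n$, so the inner sum lies in
$R\langle i\rangle_n$. Its term with $m=0$ is $r_n$, so $\Phi_i$ is injective.
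Since $\partial_i(1)=0$, the map fixes $1$ and $t$.

Let $f=\sum r_at^a$ and $f'=\sum s_bt^b$. By \eqref{eq:leibniz}, the coefficient
of $x^mt^n$ in $\Phi_i(ff')$ is
\[
\sum_{a+b=n+m}\ \sum_{u+w=m}\partial_i^{(u)}(r_a)\,
\sigma_i^u\big(\partial_i^{(w)}(s_b)\big).
\]
Only terms with $u\le a$ and $w\le b$ can be nonzero. Such a term is the
coefficient in the product of the summand $\partial_i^{(u)}(r_a)x^ut^{a-u}$ of
$\Phi_i(f)$ and the summand $\partial_i^{(w)}(s_b)x^wt^{b-w}$ of $\Phi_i(f')$.
Every pair of summands contributing to $x^mt^n$ occurs exactly once. Thus
$\Phi_i(ff')=\Phi_i(f)\Phi_i(f')$.
\end{proof}

An element $f=\sum r_nt^n$ of $\widehat R$ belongs to $t\widehat R$ exactly when
$r_n\in R_{n-1}$ for all $n$. For $f\notin t\widehat R$ define its \emph{depth} by
\[
d(f)=\min\{n\ge0:r_n\notin R_{n-1}\}.
\]
If $d=d(f)>0$, we say that $i\in I$ is \emph{active} for $f$ when
$\partial_i(r_d)\notin R_{d-2}$. An active index exists by \eqref{eq:recursive}.

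\begin{lemma}\label{lem:depth}
Let $f\in\widehat R\setminus t\widehat R$, $d=d(f)$ and $i,j\in I$.
\begin{enumerate}[{\rm(a)}]
\item $\Phi_j(f)\notin t\widehat{R\langle j\rangle}$ and $d(\Phi_j(f))\le d$.
\item If $i$ is active for $f$ and $d(\Phi_j(f))=d$, then $i$ is active for
$\Phi_j(f)$.
\item If $i$ is active for $f$, then $d(\Phi_i(f))<d$.
\item If $R_0$ is a skew field and $d=0$, then $f$ is invertible in $\widehat R$.
\end{enumerate}
\end{lemma}

\begin{proof}
Let $r'_d$ be the coefficient of $t^d$ in $\Phi_j(f)$. Its coefficient of $x^0$
is $r_d\notin R_{d-1}$, which proves (a). By \eqref{eq:extend}, the coefficient
of $x^0$ in $\partial_i(r'_d)$ is $\partial_i(r_d)$, which proves (b). The
coefficient of $xt^{d-1}$ in $\Phi_i(f)$ is $\partial_i(r_d)$. If it lies outside
$R_{d-2}$, then $d(\Phi_i(f))\le d-1$, and this is (c).

In (d) we have $r_0\ne0$. Write $f=r_0(1-h)$, where $h\in\widehat R$ has zero
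constant term. The series $\sum_kh^k$ converges in $R[[t]]$. Its coefficient of
$t^n$ is a finite sum of elements of $R_n$, so it belongs to $\widehat R$.
\end{proof}

\subsection{Proof of Theorem~\ref{thm:der}}
If $I$ is empty, then $R=R_0$ and we may take $R\ser t$. Otherwise choose a
sequence $i_1,i_2,\dots$ in which every element of $I$ occurs infinitely often.
Put $R^{[0]}=R$ and $R^{[N]}=R^{[N-1]}\langle i_N\rangle$. By
Lemma~\ref{lem:extend}, each $R^{[N]}$ has a nilpotent system whose constants
form a skew field. Let $\mathcal O$ be the union of the chain of embeddings
\[
\widehat{R^{[0]}}\xrightarrow{\ \Phi_{i_1}\ }\widehat{R^{[1]}}
\xrightarrow{\ \Phi_{i_2}\ }\widehat{R^{[2]}}\longrightarrow\cdots.
\]
In $\mathcal O$ the element $t$ is central and is neither a zero divisor nor a
unit, since this is true at every stage.

We claim that every nonzero element of $\mathcal O$ is a power of $t$ times a
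unit. It lies in some $\widehat{R^{[N]}}$. As
$\bigcap_kt^k\widehat{R^{[N]}}=0$, it equals $t^kf$ with
$f\in\widehat{R^{[N]}}\setminus t\widehat{R^{[N]}}$. By
Lemma~\ref{lem:depth}(a), the depths of the successive images of $f$ are defined
and do not increase. So they equal some $d$ from a certain stage on.

Suppose that $d>0$, and choose an index $i$ that is active at that stage. By
Lemma~\ref{lem:depth}(b) it is active at all later stages. At the next
occurrence of $i$ in the sequence the depth drops by Lemma~\ref{lem:depth}(c),
a contradiction. Hence $d=0$, and $f$ is a unit of $\mathcal O$ by
Lemma~\ref{lem:depth}(d). This proves the claim.

It follows that $\mathcal O[t^{-1}]$ is a skew field. Each of its nonzero
elements is uniquely of the form $t^ku$ with $k\in\ZZ$ and
$u\in\mathcal O^\times$, and $\nu(t^ku)=k$ is a discrete valuation. This skew
field contains $\widehat R[t^{-1}]$, and therefore $R$. If
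$r\in R_n\setminus R_{n-1}$, then $rt^n\notin t\widehat R$. So $rt^n$ is a unit
of $\mathcal O$ and $\nu(r)=-n$.\qed

\section{Comodule algebras and proofs of Theorems~\ref{thm:Uq},
\ref{thm:double} and~\ref{thm:comod}}\label{sec:comod}

\subsection{Skew derivations from a coaction}\label{subs:coaction}
Let $A$ be an admissible diagonal Hopf algebra. Denote by
$\Delta_{m,n}:A_{m+n}\to A_m\otimes A_n$ the components of its comultiplication.
The condition that $A$ is coradically graded is equivalent to the injectivity of
all the $\Delta_{m,n}$ (see \cite[Chapter~5]{HS}).

Let $R$ be a right $A$-comodule algebra and let $\rho_n:R\to R\otimes A_n$ be the
components of the coaction. Coassociativity says that
\begin{equation}\label{eq:coass}
(\rho_m\otimes\id)\rho_n=(\id\otimes\Delta_{m,n})\rho_{m+n}.
\end{equation}
In particular, $\rho_0$ makes $R$ a $G$-graded algebra, with components
$R^g=\{r:\rho_0(r)=r\otimes g\}$. By \eqref{eq:diag},
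\[
\Delta_{1,0}(gv_i)=gv_i\otimes g,\qquad\Delta_{0,1}(gv_i)=gg_i\otimes gv_i.
\]
So the cases $(m,n)=(1,0)$ and $(0,1)$ of \eqref{eq:coass} show that for
$r\in R^g$
\begin{equation}\label{eq:partial}
\rho_1(r)=\sum_{i\in I}\partial_i(r)\otimes gv_i
\qquad\text{with}\quad\partial_i(r)\in R^{gg_i}.
\end{equation}
This defines linear maps $\partial_i:R\to R$. Let $\sigma_i$ be the automorphism
of $R$ acting on $R^g$ by $\chi_i(g)^{-1}$.

\begin{lemma}\label{lem:coaction}
The $\sigma_i$ and $\partial_i$ form a nilpotent system on $R$ with
$p_{ij}=\chi_j(g_i)$. The subspaces $R_n$ are $G$-graded, and $R_0=\soc R$.
\end{lemma}

\begin{proof}
For $r\in R^g$ and $s\in R^h$ we have
\[
\rho_1(rs)=\rho_1(r)\rho_0(s)+\rho_0(r)\rho_1(s)
=\sum_i\big(\chi_i(h)^{-1}\partial_i(r)s+r\partial_i(s)\big)\otimes ghv_i,
\]
which is (D1). The inclusion $\partial_i(R^g)\subset R^{gg_i}$ gives (D2) and
shows that the $R_n$ are graded. Condition (D3) holds by assumption.

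Let $r\in R^g$. Applying $\rho_1$ to the first tensor factor $n$ times gives
\[
\sum_{i_1,\dots,i_n}\partial_{i_n}\cdots\partial_{i_1}(r)\otimes
gg_{i_1}\cdots g_{i_{n-1}}v_{i_n}\otimes\cdots\otimes gv_{i_1}.
\]
By \eqref{eq:coass} this is the image of $\rho_n(r)$ under a linear map, so it
vanishes for large $n$. The displayed tensors in $A_1^{\otimes n}$ are linearly
independent, and (D4) follows.

By \eqref{eq:partial} and the gradedness of $R_0$, we have $R_0=\ker\rho_1$. If
$\rho_1(r)=0$, then \eqref{eq:coass} gives
$(\id\otimes\Delta_{n-1,1})\rho_n(r)=0$, and hence $\rho_n(r)=0$, for all
$n\ge1$. Therefore $\ker\rho_1=\soc R$.
\end{proof}

\subsection{Malcev--Neumann series}
Fix a two-sided invariant total order on $G$. For a $G$-graded space $M$, let
$M\ser G$ be the space of formal sums $\sum_gm_g$, $m_g\in M^g$, with
well-ordered support. We use the Malcev--Neumann theorem \cite{N} in the
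following form. If $S$ is a $G$-graded algebra, then $S\ser G$ is an algebra, and
each component of a product is a finite sum. If $S$ is a graded skew field, then
$S\ser G$ is a skew field.

\begin{proposition}\label{prop:graded}
Let $A$ be an admissible diagonal Hopf algebra. A right or left $A$-comodule
algebra $R$ whose socle is a graded skew field is embeddable.
\end{proposition}

\begin{proof}
Consider the right-handed case first. By Lemmas~\ref{lem:basic}
and~\ref{lem:coaction}, $\check R=\bigcup_nR_n\ser G$ is a subalgebra of
$R\ser G$ containing $R$. The operators $\sigma_i$ and $\partial_i$ act on it
componentwise, since multiplication by $g_i$ preserves the order of $G$.
Conditions (D1)--(D3) persist, and $\check R_n=R_n\ser G$, which gives (D4). The
constants $\check R_0=(\soc R)\ser G$ form a skew field. By
Theorem~\ref{thm:der}, $\check R$ is embeddable.

A left $A$-comodule algebra is a right $A^{\mathrm{cop}}$-comodule algebra. The
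Hopf algebra $A^{\mathrm{cop}}$ is diagonal, with $v_i,g_i,\chi_i$ replaced by
$g_i^{-1}v_i,g_i^{-1},\chi_i$. It is admissible because the inverse of an
admissible scalar is admissible.
\end{proof}

\subsection{Proof of Theorem~\ref{thm:comod}}\label{subs:twist}
Let $H=A^\omega$ in the notation of \S\ref{subs:cocycles}, and let $R$ be a right
$H$-comodule algebra whose socle is a graded skew field. Let $R'$ be the space
$R$ and $Z$ the space $A$, with the products
\[
r\circ s=r_{(0)}s_{(0)}\,\omega(r_{(1)},s_{(1)}),\qquad
a\star b=a_{(1)}b_{(1)}\,\omega^{-1}(a_{(2)},b_{(2)}).
\]
Thus $R'=R_{\omega^{-1}}$ and $Z=A_\omega$. Both are associative, $R'$ is a right
$A$-comodule algebra, and $\Delta$ makes $Z$ a left $A$-comodule algebra. The
next lemma is the cocycle form of Kashaev's embedding of a Drinfeld double into
a product of two Heisenberg doubles \cite{K}.

\begin{lemma}\label{lem:kashaev}
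The coaction is an injective algebra homomorphism $\rho:R\to R'\otimes Z$.
\end{lemma}

\begin{proof}
It is injective by the counit axiom. By \eqref{eq:deform},
\begin{align*}
(r_{(0)}\circ s_{(0)})\otimes(r_{(1)}\star s_{(1)})
&=r_{(0)}s_{(0)}\otimes\omega(r_{(1)},s_{(1)})\,r_{(2)}s_{(2)}\,
\omega^{-1}(r_{(3)},s_{(3)})\\
&=r_{(0)}s_{(0)}\otimes(r_{(1)}\cdot_\omega s_{(1)})=\rho(rs).\qedhere
\end{align*}
\end{proof}

The socle of $R'$ is the socle of $R$, with products of homogeneous elements
rescaled by the nonzero scalars $\omega(g,h)$. So it is a graded skew field, and
by Proposition~\ref{prop:graded} the algebra $R'$ lies in a skew field $Q$.

Now $Q\otimes Z$ is a left $A$-comodule algebra, with trivial coaction on $Q$.
Its socle $\bigoplus_{g\in G}Q\otimes g$ is a graded skew field, since each
$g\in G$ is invertible in $Z$. By Proposition~\ref{prop:graded} again,
$Q\otimes Z$ is embeddable. Lemma~\ref{lem:kashaev} gives
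\[
R\hookrightarrow R'\otimes Z\hookrightarrow Q\otimes Z,
\]
and the theorem follows.\qed

\subsection{Proofs of Theorems~\ref{thm:Uq} and~\ref{thm:double}}\label{subs:crossed}
A \emph{crossed product} of a skew field $Q$ with a Hopf algebra $H$ is a right
$H$-comodule algebra $R$ with coinvariants $Q$ that admits a convolution
invertible comodule map $\gamma:H\to R$. Then $e\otimes h\mapsto e\gamma(h)$ is an
isomorphism of comodules $Q\otimes H\to R$ (see \cite[\S7.2]{Mo}). If $H$ is
pointed with group of grouplikes $G$, then
$\soc R=\bigoplus_{g\in G}Q\gamma(g)$. Each $\gamma(g)$ is invertible, so this is
a graded skew field.

\begin{proof}[Proof of Theorem~\ref{thm:double}]
Assume (i). By Proposition~\ref{prop:UD}, $U(\DD)$ is a cocycle deformation of
an admissible diagonal Hopf algebra. So (iv) follows from
Theorem~\ref{thm:comod}. Since $U(\DD)$ is a crossed product of $\kk$ with itself,
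(iv) implies (iii). Clearly (iii) implies (ii).

Assume (ii). By Proposition~\ref{prop:UD}, $U(\DD)$ contains $\kk\Gamma$ and the
$E_i$ are nonzero. Hence $\Gamma$ is torsion-free. If $[n]_{q_{ii}}=0$ for some
$n$, then the quantum symmetrizer kills $E_i^{\otimes n}$. So $E_i^n=0$ in the
Nichols algebra and in $U(\DD)$, a contradiction. This proves (i).
\end{proof}

\begin{proof}[Proof of Theorem~\ref{thm:Uq}]
Here $\Gamma$ is a lattice and $q_{ii}=q^{2d_i}$ is not a root of unity, so
Theorem~\ref{thm:double} applies.
\end{proof}

\section{Examples of embeddable algebras}\label{sec:examples}

\subsection{Heisenberg doubles}
Let $P=P^+\otimes P^-$ and $\omega$ be as in \S\ref{subs:doubles}. The Heisenberg
double of $\DD$ is the one-sided twist $P_\omega$. It is a left $P$-comodule
algebra whose socle is a twisted group algebra of $\Gamma\times\Lambda$. Under
condition (i) of Theorem~\ref{thm:double} the diagonal Hopf algebra $P$ is
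admissible. So Proposition~\ref{prop:graded} gives
Corollary~\ref{cor:examples}(a).

\subsection{Hall algebras}
Consider a finite acyclic quiver and a finite field $\mathbb F$, and put
$v=|\mathbb F|^{1/2}\in\mathbb R$. By \cite{G,SV}, the twisted Hall algebra is a
braided Hopf algebra with a positive definite Hopf pairing, generated by at most
countably many orthogonal homogeneous primitive elements. It is therefore the
Nichols algebra of their span. If $\beta_i$ are their degrees, then
$q_{ij}=v^{(\beta_i,\beta_j)}$ for the symmetrized Euler form.

The reduced Drinfeld double is $U(\DD)$, where $\Gamma$ is the Grothendieck group
and $K_i=L_i$ is the class $\beta_i$. Positive real numbers are admissible, so
Theorem~\ref{thm:double} gives Corollary~\ref{cor:examples}(b).

\subsection{Deformed commutation relations}
Let $R$ be the algebra in Corollary~\ref{cor:examples}(c). Its relations have no
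overlaps, so $R=\mathbb C\langle b\rangle\otimes\mathbb C\langle a\rangle$ as a
vector space. Define automorphisms and skew derivations, subject to (D1), by
\begin{alignat*}{4}
\sigma_i(b_j)&=q_{ji}b_j,&\quad\sigma_i(a_j)&=q_{ji}^{-1}a_j,&\quad
\partial_i(b_j)&=\delta_{ij},&\quad\partial_i(a_j)&=0,\\
\sigma'_i(b_j)&=q_{ij}b_j,&\sigma'_i(a_j)&=q_{ij}^{-1}a_j,&
\partial'_i(b_j)&=0,&\partial'_i(a_j)&=\delta_{ij}.
\end{alignat*}
These are well defined. Indeed, the automorphisms rescale the relation
$a_kb_j-q_{kj}b_ja_k-\delta_{kj}$. The map $\partial_i$ sends it to
$\delta_{ij}(a_k-q_{kj}\sigma_i(a_k))=0$, and $\partial'_i$ sends it to
$\delta_{ik}(\sigma'_i(b_j)-q_{kj}b_j)=0$.

Grade $R$ by $\ZZ^N$, giving $b_j$ and $a_j$ opposite degrees. The automorphisms
act by characters of the degree and the derivations are homogeneous, which gives
(D2). The scalars in (D3) are $q_{ii}^{\pm1}$ and are admissible. The derivations
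shorten words, which gives (D4).

On words of length $n$ in the $b_j$, the $n$-fold products of the $\partial_i$
are the components of the quantum symmetrizer of the braiding
$\Psi(b_i\otimes b_j)=q_{ji}b_j\otimes b_i$. Since $\Psi$ is self-adjoint of norm
less than $1$, this symmetrizer is invertible by a theorem of Bo\.zejko and
Speicher \cite{BS}. The $\partial'_i$ give in the same way the symmetrizer of
$\Psi^{-1}$, which has the same kernel \cite[\S A.1]{BG}. Hence
$\bigcap_i\ker\partial_i=\mathbb C\langle a\rangle$ and $R_0=\mathbb C$.
Theorem~\ref{thm:der} now gives Corollary~\ref{cor:examples}(c).

\subsection{Enveloping algebras}\label{subs:Lie}
For comparison, we recover a case of Cohn's theorem. Let $\mathfrak l$ be a Lie
algebra in characteristic zero with a finite or countable basis $\{X_i\}$. The
dual algebra $U(\mathfrak l)^*$ is a ring of commutative formal power series, on
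which $\mathfrak l$ acts by the derivations $(Xf)(u)=f(uX)$. Let $Q$ be its field
of fractions and $R=Q\#U(\mathfrak l)$. Choose $y_i\in U(\mathfrak l)^*$ with
$y_i(X_j)=\delta_{ij}$, and put $\sigma_i=\id$ and $\partial_i(r)=[r,y_i]$.

The $\partial_i$ lower the PBW degree, so they form a nilpotent system. On the
graded algebra $Q\otimes S(\mathfrak l)$ they induce
$\sum_j(X_jy_i)\,\partial/\partial X_j$. Every finite principal submatrix of
$(X_jy_i)$ is invertible over $Q$, since evaluation at $1$ takes it to the
identity matrix. Hence $R_0=Q$, and $U(\mathfrak l)\subset R$ is embeddable by
Theorem~\ref{thm:der}.

\appendix
\section{Cocycle deformations and doubles}

The material in this appendix is known. We collect it in the form used above.

\subsection{Cocycles}\label{subs:cocycles}
A \emph{cocycle} on a Hopf algebra $A$ is a convolution invertible form
$\omega:A\otimes A\to\kk$ with $\omega(1,a)=\omega(a,1)=\varepsilon(a)$ and
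\begin{equation}\label{eq:cocycle}
\omega(a_{(1)},b_{(1)})\,\omega(a_{(2)}b_{(2)},c)
=\omega(b_{(1)},c_{(1)})\,\omega(a,b_{(2)}c_{(2)}).
\end{equation}
The \emph{cocycle deformation} $A^\omega$ is the coalgebra $A$ with the product
\begin{equation}\label{eq:deform}
a\cdot_\omega b=\omega(a_{(1)},b_{(1)})\,a_{(2)}b_{(2)}\,
\omega^{-1}(a_{(3)},b_{(3)}).
\end{equation}
It is a Hopf algebra \cite{DT}. We use two standard consequences of
\eqref{eq:cocycle}.
\begin{enumerate}[(1)]
\item A form $\tau$ is a cocycle on $A^\omega$ if and only if the convolution
$\tau*\omega$ is a cocycle on $A$, and then $(A^\omega)^\tau=A^{\tau*\omega}$. In
particular, $(A^\omega)^{\omega^{-1}}=A$.
\item If $R$ is a right $A$-comodule algebra, then the product
$r_{(0)}s_{(0)}\omega^{-1}(r_{(1)},s_{(1)})$ makes the comodule $R$ a right
$A^\omega$-comodule algebra, denoted $R_\omega$.
\end{enumerate}

\begin{lemma}\label{lem:quotient}
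Let $P$ be a diagonal Hopf algebra with abelian group $G$. Let $\omega$ be a
cocycle with $\omega(P_0,P_n)=\omega(P_n,P_0)=0$ for $n>0$, and let $C\subset G$
be a subgroup that is central in $P^\omega$. Then $P^\omega/(c-1:c\in C)$ is a
cocycle deformation of a diagonal Hopf algebra with group $G/C$. Its
distinguished elements are the images of the $v_i$, and the scalars
$\chi_i(g_i)$ are unchanged.
\end{lemma}

\begin{proof}
Let $\omega_0$ be the pullback of $\omega|_{P_0\otimes P_0}$ under the projection
$P\to P_0$. Then $A'=P^{\omega_0}$ is a graded Hopf algebra with the same
coalgebra as $P$. It is diagonal, with characters
$\chi'_i(g)=\chi_i(g)\omega(g,g_i)\omega(g_i,g)^{-1}$, so
$\chi'_i(g_i)=\chi_i(g_i)$.

We have $P^\omega=(A')^\tau$ with $\tau=\omega*\omega_0^{-1}$. The hypothesis on
$\omega$ gives $\tau(g,a)=\tau(a,g)=\varepsilon(a)$ for $g\in G$. Thus
multiplication by $g$, on either side, is the same in $A'$ and in $P^\omega$. In
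particular, $C$ is central in $A'$, and $J=\sum_{c\in C}(c-1)A'$ is the same Hopf
ideal in both algebras.

Taking the first or the last argument in \eqref{eq:cocycle} to be grouplike
gives $\tau(ga,b)=\tau(a,b)=\tau(a,bg)$. Hence $\tau$ vanishes when either
argument is in $J$, and it descends to $A=A'/J$. The resulting form is
convolution invertible, as it equals $1$ on the grouplikes of the pointed
coalgebra $A\otimes A$. Therefore $P^\omega/J=A^\tau$.

Finally, write $A'=B\#\kk G$ as a bosonization. Then $A=B\#\kk(G/C)$. Either of
these is coradically graded if and only if $B$ has no nonzero primitive elements
of degree at least $2$. So $A$ is diagonal.
\end{proof}

\subsection{Doubles of Nichols algebras}\label{subs:doubles}
Fix a datum $\DD$ and let $\Lambda$ be the free abelian group on symbols $z_i$,
$i\in I$. Consider the graded Hopf algebras generated by $\kk\Gamma$ and the
$E_i$, respectively by $\kk\Lambda$ and the $F_i$, with
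\begin{alignat*}{2}
gE_i&=\chi_i(g)E_ig,&\qquad\Delta(E_i)&=E_i\otimes1+K_i\otimes E_i,\\
z_jF_i&=q_{ij}F_iz_j,&\Delta(F_i)&=F_i\otimes z_i+1\otimes F_i.
\end{alignat*}
Let $P^+$ and $P^-$ be their quotients by the largest graded Hopf ideals
contained in degrees at least $2$. These are bosonizations of Nichols algebras.
The Hopf algebra $U(\DD)$ is generated by $P^+$ and $P^-$ subject to
\eqref{eq:UD} and $z_i=L_i^{-1}$.

We use the following form of the double construction (see \cite[\S3.2]{J} and
\cite{DT,ARS}, and also \cite[Appendix~A]{BG}). There is a skew Hopf pairing
$\beta:P^+\otimes P^-\to\kk$, vanishing on $P^+_m\otimes P^-_n$ for $m\ne n$, such
that
\[
\omega(a\otimes b,a'\otimes b')=\varepsilon(a)\beta(a',b)\varepsilon(b')
\]
is a cocycle on $P=P^+\otimes P^-$, the elements $L_iz_i$ are central in
$P^\omega$, and $U(\DD)\cong P^\omega/(L_iz_i-1:i\in I)$.

The next statement is due to Kassel and Schneider \cite{KS} for semisimple $\g$
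and to Masuoka \cite{Ma} for general quantum groups of this kind.

\begin{proposition}\label{prop:UD}
The Hopf algebra $U(\DD)$ is a cocycle deformation of a diagonal Hopf algebra
with group $\Gamma$. Its distinguished elements are the $E_i$ and $F_iL_i$, and
the corresponding scalars are $q_{ii}$ and $q_{ii}^{-1}$.
\end{proposition}

\begin{proof}
Both $P^\pm$ are coradically graded, hence so is $P$. Thus $P$ is diagonal, with
group $\Gamma\times\Lambda$, distinguished elements $E_i$ and $F_iz_i^{-1}$, and
scalars $q_{ii}$ and $q_{ii}^{-1}$. Since $\beta$ respects degrees,
Lemma~\ref{lem:quotient} applies to the subgroup $C$ generated by the $L_iz_i$.
It remains to note that $(\Gamma\times\Lambda)/C\cong\Gamma$.
\end{proof}

\section*{List of notation}
\begin{center}
\begin{tabular}{ll@{\qquad\qquad}ll}
$\DD$, $U(\DD)$&\eqref{eq:UD}, \S\ref{subs:doubles}&
$\rho_n$, $R^g$, $\Delta_{m,n}$&\S\ref{subs:coaction}\\
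$\sigma_i$, $\partial_i$, $R_n$&Definition~\ref{def:system}&
$R'$, $Z$&\S\ref{subs:twist}\\
$R\langle i\rangle$&\S\ref{subs:variable}&
$A^\omega$, $R_\omega$&\S\ref{subs:cocycles}\\
$\widehat R$, $\Phi_i$, $d(f)$&\S\ref{subs:rees}&
$P^\pm$, $\Lambda$&\S\ref{subs:doubles}
\end{tabular}
\end{center}

\end{document}
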